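\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,8.4in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Norm}[1]{\|#1\|}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
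\newcommand{\Lip}{\mathrm{Lip}_\rho}
\newcommand{\Vip}{\overline{\varsigma}}
\newcommand{\vip}{\underline{\varsigma}}

\title{\bf A short proof of the Chen--Dalang moment bounds for spde's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{5in}
\footnotesize\textbf{Abstract:}
We give a short proof of the theorem of Chen and Dalang on existence,
uniqueness and moments for stochastic integral equations of space-time
convolution type. The solution is the fixed point of a single contraction, in a
norm weighted by the resolvent of the squared kernel, and all the moment bounds
come from one Volterra inequality. Neither step needs the wave-type or heat-type
hypothesis of the original theorem. These matter only for
$L^p(\Omega)$-continuity. In the wave-type case we prove continuity as
originally stated. In the heat-type case the original continuity statement is
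false in general, and we determine exactly when it holds. The moment formulas
for the stochastic wave equation with irregular initial data follow.
\end{minipage}
\end{center}

\section{Introduction}

Consider a space-time white noise $W$ on $\R_+\times\R^d$, a Lipschitz function
$\rho$, and the equation $u=J_0+I$, where
\begin{equation}\label{E:Int}
I(t,x)=\iint_{\R_+\times\R^d}G(t-s,x-y)\,\theta(s,y)\,\rho(u(s,y))\,W(\ud s,\ud y).
\end{equation}
When it comes from an spde, $G$ is the fundamental solution, $\theta$ modulates
the noise, and $J_0$ carries the initial data. For rough initial data the
moments of $u$ are unbounded, so the classical theory \cite{Walsh,DSS} does not
apply.

Chen and Dalang \cite[Theorem 2.13]{CD} gave conditions on $G$, $\theta$ and
$J_0$ for existence, uniqueness, $L^p(\Omega)$-continuity and moment bounds, with
exact second moments for the Anderson model. They assume a general condition
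(G), and either a wave-type condition (W) or a heat-type condition (H). The heat
and wave equations themselves are treated in \cite{CDheat} and \cite{CDwave}.

Their proof adapts a six-step Picard scheme from \cite{CDheat}. Its induction
carries four properties of each iterate: adaptedness, $L^p(\Omega)$-continuity,
two-sided bounds on the second moment, and a bound on the $p$-th moment. The
bounds are propagated by identities for a non-associative weighted convolution,
and (W) or (H) is invoked at every stage.

We do not estimate any iterates. Let $T$ be the positive integral operator with
kernel $G^2(t-s,x-y)\theta^2(s,y)$, and set
\[
V=T\big(\rho(J_0)^2\big),\qquad w=\sum_{n\ge1}\lambda^{2n}T^n\big(\rho(J_0)^2\big).
\]
Condition (G) makes $w$ finite, and clearly $Tw\le\lambda^{-2}w$. So for large
$\lambda$, the right-hand side of \eqref{E:Int} is a contraction for the norm
$\sup\Norm{I}_p/\sqrt w$, on the whole time axis at once. The moments of the
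fixed point satisfy a linear inequality in $T$, which gives all the bounds.
Continuity is examined once, at the end.

The continuity statement needs a correction. Under (H), we show that $I$ is
$L^p(\Omega)$-continuous at a point if and only if the deterministic function
$V$ is continuous there. This can fail at $t=0$ for the heat equation
(Example \ref{Ex:Delta}), and at positive times for other kernels (Appendix
\ref{S:Counter}). Thus the continuity asserted in \cite{CD} under (H) cannot be
proved in general, and we prove it in every case in which it is true. The
results for the wave equation, and for the heat equation at positive times, are
unaffected.

The tools are classical. Choosing a weight that turns an integral operator into
a contraction is Bielecki's method \cite{Bielecki}; see \cite{Corduneanu,Kwapisz}
for deterministic integral equations, and \cite{FK,Chong} for weighted norms in
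spde's. The closest work is that of Huang \cite{Huang}, who avoids the moment
iteration of \cite{CDheat} by dividing the solution by $e^{\beta t}(c+J_0)$. He
allows a drift and colored noise, but his estimates rely on L\'evy bridges, so
they concern heat-type equations, and they give upper bounds only. The recursion
in our Lemma \ref{L:Compare} is used in \cite[Section 2.1]{CDheat} to compute
second moments assuming existence. Kalinin \cite{Kalinin} proves general
resolvent inequalities of this kind, together with a fixed point theorem based
on them. What we add is the reduction of the theorem of \cite{CD} to the weight
$w$, the continuity criterion, and the counterexample.

Section \ref{S:Main} contains the theorem and its proof, followed by a discussion
of heat-type kernels. Section \ref{S:Wave} treats the wave equation.

\section{The stochastic integral equation}\label{S:Main}

\subsection{Assumptions}

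Let $E=[0,\infty[\,\times\R^d$ and $E^*=\,]0,\infty[\,\times\R^d$. We write
$\xi=(t,x)$, $\eta=(s,y)$ and $e=(1,0)$. The functions $G,\theta,J_0:E\to\R$ are
Borel, and $G(t,\cdot)=0$ for $t\le0$. For Borel $h\ge0$ and $\lambda\in\R$,
define
\[
k_\xi(\eta)=G(\xi-\eta)\theta(\eta),\qquad
Th(\xi)=\int_E k_\xi^2\,h\,\ud\eta,\qquad
K_\lambda h=\sum_{n\ge1}\lambda^{2n}T^nh .
\]
Set $\ell_0(\xi,\eta)=G^2(\xi-\eta)$ and
$\ell_{n+1}(\cdot,\eta)=T\ell_n(\cdot,\eta)$. By Tonelli's theorem,
\begin{equation}\label{E:Iter}
T^{n+1}h(\xi)=\int_E\ell_n(\xi,\eta)\,\theta^2(\eta)h(\eta)\,\ud\eta .
\end{equation}

\begin{assumption}[Condition (G)]\leavevmode
\begin{itemize}
\item[(G1)] $G$ is continuous at almost every point.
\item[(G2)] $T(1+J_0^2)$ is locally bounded on $E^*$.
\item[(G3)] For each $\lambda$, there are nondecreasing functions
$B_n(\cdot\,;\lambda)\ge0$, $n\ge0$, with a finite sum, such that
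$\lambda^{2n}\ell_n(\xi,\eta)\le B_n(t;\lambda)\,\ell_0(\xi,\eta)$ for all
$\xi,\eta\in E$.
\end{itemize}
\end{assumption}

We use (G3) only through the following consequence of \eqref{E:Iter}, in which
$\Upsilon_\lambda=\lambda^2\sum_nB_n(\cdot\,;\lambda)$ is finite and
nondecreasing:
\begin{equation}\label{E:Key}
K_\lambda h(\xi)\le\Upsilon_\lambda(t)\,Th(\xi),
\qquad\text{and in particular}\qquad
T^2h(\xi)\le\Upsilon_1(t)\,Th(\xi).
\end{equation}

\begin{assumption}[Condition (W)]
For each $\xi\in E^*$, there is a constant $C$ such that for all $\xi'$ in a
neighborhood of $\xi$ and all $\eta\in E$,
\begin{equation}\label{E:Dom}
|G(\xi'-\eta)|\le C\,|G(\xi+e-\eta)| .
\end{equation}
\end{assumption}

\begin{assumption}[Condition (H)]\leavevmode
\begin{itemize}
\item[(H1)] For each $\xi\in E^*$, there are constants $C$ and $a$ such that
\eqref{E:Dom} holds for all $\xi'$ in a neighborhood of $\xi$ and all $\eta\in E$
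with $|y|\ge a$.
\item[(H2)] The map $\xi\mapsto k_\xi$ is continuous from $E^*$ into $L^2(E)$.
\item[(H3)] $J_0$ is locally bounded on $E^*$.
\end{itemize}
\end{assumption}

These conditions are slightly weaker than those of the same names in \cite{CD}:
compare (G) with Assumptions 2.3, 2.4, 2.11 and 2.12 there, (W) with Assumption
2.5, and (H) with Assumptions 2.6--2.8. That paper tacitly takes $G\ge0$, both in
its use of \eqref{E:Dom}, which it writes without absolute values, and in its
two-point inequalities. We allow a signed $G$ and say where the sign matters.

Let $(\calF_t)$ be the filtration generated by $W$ and the null sets, and let
$\Norm{\cdot}_p$ be the norm of $L^p(\Omega)$. We call a random field on $E$
\emph{admissible} if it is adapted and jointly measurable. Versions of the same
field are identified.

\begin{definition}\label{D:Sol}
An admissible field $u=J_0+I$ is a \emph{solution} if, for every $\xi\in E$, we
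have $T(\Norm{\rho(u)}_2^2)(\xi)<\infty$ and
$I(\xi)=\int k_\xi\,\rho(u)\,\ud W$ a.s.
\end{definition}

In \cite{CD}, a solution must also have $I$ continuous from $E$ into
$L^2(\Omega)$. We prove uniqueness without this requirement, and treat continuity
in part (2) of the theorem.

\subsection{Main theorem}

Let $\Lip>0$ be a Lipschitz constant for $\rho$, and choose $L_\rho>0$ and
$\Vip\ge0$ such that $\rho(r)^2\le L_\rho^2(\Vip^2+r^2)$ for all $r\in\R$. For
$p\ge2$, let $z_p$ be the best constant in the Burkholder--Davis--Gundy
inequality $\Norm{M_t}_p^2\le z_p^2\Norm{\langle M\rangle_t}_{p/2}$ for
continuous martingales starting from $0$. Then $z_2=1$ and $z_p\le2\sqrt p$
\cite{CK}. Put $b_2=1$, and $b_p=2$ for $p>2$. Finally, define
\begin{gather*}
f=\rho(J_0)^2,\qquad V=Tf,\qquad
F_{\lambda,\varsigma}=J_0^2+K_\lambda(\varsigma^2+J_0^2),\\
\Gamma_{\lambda,\varsigma}(\xi,\xi')=J_0(\xi)J_0(\xi')
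+\lambda^2\int_Ek_\xi k_{\xi'}\,(\varsigma^2+F_{\lambda,\varsigma})\,\ud\eta .
\end{gather*}
By (G2), $V$ is locally bounded on $E^*$. It vanishes for $t=0$.

\begin{theorem}\label{T:Main}
Under \textnormal{(G)}, equation \eqref{E:Int} has a solution $u=J_0+I$, and the
following hold for all real $p\ge2$ and all $\xi,\xi'\in E$.
\begin{enumerate}
\item[(1)] The solution is unique up to versions.
\item[(2)] Under \textnormal{(W)}, $I$ is $L^p(\Omega)$-continuous on $E$. Under
\textnormal{(H)}, $I$ is $L^p(\Omega)$-continuous at $\xi$ if and only if $V$ is
continuous at $\xi$.
\item[(3)] With $\lambda_p=\sqrt{b_p}\,z_pL_\rho$,
\begin{equation}\label{E:Up}
\Norm{u}_p^2\le b_pJ_0^2+K_{\lambda_p}\big(\Vip^2+b_pJ_0^2\big).
\end{equation}
If $k_\xi k_{\xi'}\ge0$, then
$\E[u(\xi)u(\xi')]\le\Gamma_{L_\rho,\Vip}(\xi,\xi')$.
\item[(4)] Suppose that $\rho(r)^2\ge l_\rho^2(\vip^2+r^2)$ for all $r$. Then
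$\Norm{u}_2^2\ge F_{l_\rho,\vip}$. If $k_\xi k_{\xi'}\ge0$, then
$\E[u(\xi)u(\xi')]\ge\Gamma_{l_\rho,\vip}(\xi,\xi')$.
\item[(5)] Suppose that $\rho(r)^2=\lambda^2(\varsigma^2+r^2)$ for all $r$. Then
$\Norm{u}_2^2=F_{\lambda,\varsigma}$ and
$\E[u(\xi)u(\xi')]=\Gamma_{\lambda,\varsigma}(\xi,\xi')$.
\end{enumerate}
\end{theorem}

\begin{remark}
Translating by $\eta$ the integration variables in \cite[Definition 2.9]{CD}
shows that the kernels of that paper are
$\calL_n(\xi;\xi-\eta;\lambda)=\lambda^{2n+2}\ell_n(\xi,\eta)$. In its notation,
therefore,
\[
K_\lambda h(\xi)=\big(h\rhd\calK(\xi;\cdot\,;\lambda)\big)(\xi),\qquad
K_\lambda1=\calH,\qquad \int_Ek_{(t,x)}k_{(t,x')}\,\ud\eta=\Theta(t,x,x').
\]
The upper bound in \cite{CD} is \eqref{E:Up} with $\sqrt{b_p}$ replaced by a
constant $a_{p,\Vip}\ge\sqrt{b_p}$ in the definition of $\lambda_p$. So parts (1)
and (3)--(5) contain the corresponding parts of \cite[Theorem 2.13]{CD}.
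\end{remark}

\subsubsection{Three lemmas}

We take the following facts from stochastic calculus \cite{Walsh}. An elementary
field is a product $Z\,1_{]t_1,t_2]\times R}$, with $R$ a bounded rectangle and
$Z\in L^2(\Omega,\calF_{t_1})$. Let $\calP_2$ be the closed span of these fields
in $L^2(E\times\Omega)$. The Walsh integral is a linear isometry from $\calP_2$
into the centered variables of $L^2(\Omega)$. The Burkholder--Davis--Gundy and
Minkowski inequalities give
\begin{equation}\label{E:BDG}
\Big\|\int Y\,\ud W\Big\|_p^2\le z_p^2\int_E\Norm{Y(\eta)}_p^2\,\ud\eta,
\qquad Y\in\calP_2,\quad p\ge2 .
\end{equation}
The first lemma is standard (see \cite{DSS}, and \cite{SY} for integrals depending
on a parameter). We include a proof, which uses no continuity.

\begin{lemma}\label{L:Meas}
If $X$ is admissible and $T(\Norm{X}_2^2)$ is finite everywhere, then
$SX(\xi)=\int k_\xi X\,\ud W$ is defined for all $\xi$, and $SX$ has an
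admissible version.
\end{lemma}

\begin{proof}
Consider the map that averages over the cubes of a grid of mesh $1/n$ and then
delays time by $1/n$. These maps have norm at most one on $L^2(E;L^2(\Omega))$.
They converge to the identity on continuous functions with compact support, and
hence on the whole space. They send $k_\xi X$ to orthogonal sums of elementary
fields, so $k_\xi X\in\calP_2$.

Let $(Z_j)$ be an orthonormal basis of the separable space
$L^2(\Omega,\calF_\infty)$, and let $Y_j\in\calP_2$ be the image of $Z_j$ under
the adjoint of the Walsh integral. The coefficient
$c_j(\xi)=\E[Z_j\,SX(\xi)]=\E\int_Ek_\xi XY_j\,\ud\eta$ is Borel in $\xi$ by
Fubini's theorem. Let $n_m(\xi)$ be the least $n$ with
$\sum_{j>n}c_j(\xi)^2\le2^{-m}$. The fields $\sum_{j\le n_m(\xi)}c_j(\xi)Z_j$ are
jointly measurable, and for each $\xi$ they converge a.s.\ to $SX(\xi)$, which is
$\calF_t$-measurable. Take their limit, and $0$ where there is none.
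\end{proof}

In the rest of this section, (G) is in force.

\begin{lemma}\label{L:Compare}
Let $g,h\ge0$ be Borel. If $h\ge g+\lambda^2Th$, then $h\ge g+K_\lambda g$. If
$h\le g+\lambda^2Th$ and $Th$ is finite everywhere, then $h\le g+K_\lambda g$.
\end{lemma}

\begin{proof}
Substituting the inequality into itself compares $h$ with
$\sum_{i=0}^{n-1}\lambda^{2i}T^ig+\lambda^{2n}T^nh$. The last term is
nonnegative. If $Th$ is finite, then it tends to $0$, because the series
$K_\lambda h$ converges by \eqref{E:Key}.
\end{proof}

The third lemma is needed only for part (2). Let $\calC$ be the set of Borel
functions $h:E\to\R_+$ such that $Th$ is locally bounded on $E^*$. Then
$f\in\calC$, and $T\calC\subset\calC$ by \eqref{E:Key}. Fix $\xi=(t,x)\in E$ and
put
\[
D(h)=\limsup_{\xi'\to\xi}\int_E(k_{\xi'}-k_\xi)^2\,h\,\ud\eta .
\]
The functional $D$ is monotone and sublinear, and it depends only on the values
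of $h$ for $s\le t+1$.

\begin{lemma}\label{L:Cont}
Let $h\in\calC$.
\begin{enumerate}
\item[(a)] $D(h)=0$ if and only if $Th$ is continuous at $\xi$.
\item[(b)] Under \textnormal{(W)}, $D(h)=0$.
\item[(c)] Under \textnormal{(H)}, $D(h)=0$ implies $D(Th)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (G1), $k_{\xi'}\to k_\xi$ a.e.\ as $\xi'\to\xi$.

(a) This is F.~Riesz's convergence lemma. Since $Th(\xi')$ is the squared norm of
$k_{\xi'}$ in $L^2(h\,\ud\eta)$, $D(h)=0$ implies continuity. Conversely, if $Th$
is continuous at $\xi$, then Fatou's lemma applied to
$[2k_{\xi'}^2+2k_\xi^2-(k_{\xi'}-k_\xi)^2]h\ge0$ gives
$4Th(\xi)\le4Th(\xi)-D(h)$.

(b) Inequality \eqref{E:Dom} also holds when $t=0$: apply it to $\xi+e$, $\xi'+e$
and $\eta+e$. So $(k_{\xi'}-k_\xi)^2h\le4C^2k_{\xi+e}^2h$, and dominated
convergence applies.

(c) Suppose that $t>0$, and that $g\in\calC$ is locally bounded on $E^*$. For
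$\delta>0$, let $Q_\delta=[0,\delta]\times\{|y|\le a\}$. Then
$g\le g1_{\{|y|\ge a\}}+C_\delta+g1_{Q_\delta}$ for $s\le t+1$, where $C_\delta$
is a constant. The functional $D$ vanishes on the first term by (H1) and the
argument of (b), and on the second by (H2). Hence
\begin{equation}\label{E:Layer}
D(g)\le D(g1_{Q_\delta}).
\end{equation}
Now let $h_\delta=h1_{\{s\le\delta\}}$. Since $Th=Th_\delta$ up to time $\delta$,
taking $g=Th$ gives $D(Th)\le D(Th_\delta)$. For the same reason, this last
inequality is trivial when $t=0$. Moreover, $D(h_\delta)\le D(h)=0$, so
$Th_\delta$ is continuous at $\xi$. By \eqref{E:Key},
\[
D(Th)\le2\limsup_{\xi'\to\xi}\big[T^2h_\delta(\xi')+T^2h_\delta(\xi)\big]
\le4\,\Upsilon_1(t+1)\,Th_\delta(\xi).
\]
The right-hand side tends to $0$ with $\delta$, because $Th(\xi)<\infty$.
\end{proof}

\subsubsection{Proof of Theorem \ref{T:Main}}

\noindent\emph{Step 1: uniqueness.}
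Let $u$ and $\tilde u$ be solutions, and let
$h=\Norm{\rho(u)-\rho(\tilde u)}_2^2$. Then $\Norm{u-\tilde u}_2^2=Th<\infty$, so
$h\le\Lip^2\,Th$. Lemma \ref{L:Compare} with $g=0$ gives $h=0$. Hence
$u(\xi)=\tilde u(\xi)$ a.s.\ for every $\xi$.

\medskip\noindent\emph{Step 2: existence.}
Fix $p\ge2$, and let $\lambda=2z_p\Lip$ and $w=K_\lambda f$. By \eqref{E:Key},
$w$ is finite, and by its definition,
\begin{equation}\label{E:Weight}
V+Tw=\lambda^{-2}w .
\end{equation}
For an admissible field $Y$, let
\[
N(Y)=\inf\big\{c\ge0:\ \Norm{Y(\xi)}_p\le c\sqrt{w(\xi)}\text{ for all }\xi\in E\big\}.
\]
The fields with $N(Y)<\infty$ form a Banach space. Indeed, if
$\sum_nN(Y_n)<\infty$, then $\sum_nY_n(\xi)$ converges a.s.\ and in $L^p(\Omega)$
for each $\xi$. The sum, set to $0$ where the series diverges, is admissible and
is the limit for $N$.

On this space, define $\Phi(Y)=S\big(\rho(J_0+Y)\big)$. Lemma \ref{L:Meas}
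applies, because $\Norm{\rho(J_0+Y)}_2^2\le2f+2\Lip^2N(Y)^2w$, and $Tf$ and $Tw$
are finite. By \eqref{E:BDG} and \eqref{E:Weight},
\begin{gather*}
\Norm{\Phi(0)}_p^2\le z_p^2V\le z_p^2\lambda^{-2}w,\\
\Norm{\Phi(Y)-\Phi(Y')}_p^2\le z_p^2\,\Lip^2\,N(Y-Y')^2\,Tw\le\tfrac14N(Y-Y')^2\,w .
\end{gather*}
So $\Phi$ maps the space into itself and is a contraction. Its fixed point $I$
gives a solution $u=J_0+I$, which does not depend on $p$ by Step 1. In addition,
\begin{equation}\label{E:Apriori}
\Norm{I(\xi)}_p^2\le N(I)^2\,w(\xi)\le N(I)^2\,\Upsilon_\lambda(t)\,V(\xi).
\end{equation}

\medskip\noindent\emph{Step 3: moments.}
Let $h=\Vip^2+\Norm{u}_p^2$. Then $Th$ is finite, by (G2), \eqref{E:Weight} and
\eqref{E:Apriori}. We have
$\Norm{\rho(u)}_p^2=\Norm{\rho(u)^2}_{p/2}\le L_\rho^2h$. We also have
$\Norm{u}_p^2\le b_p(J_0^2+\Norm{I}_p^2)$, with equality for $p=2$ because $I$ is
centered. Therefore, by \eqref{E:BDG},
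\[
h\le\Vip^2+b_pJ_0^2+\lambda_p^2\,Th ,
\]
and Lemma \ref{L:Compare} gives \eqref{E:Up}. In case (4), the isometry shows that
$h=\vip^2+\Norm{u}_2^2$ satisfies $h\ge\vip^2+J_0^2+l_\rho^2\,Th$, and the same
lemma gives the lower bound. In case (5), the two bounds coincide. The three
two-point statements follow by inserting these bounds into the identity
\[
\E[u(\xi)u(\xi')]=J_0(\xi)J_0(\xi')+\int_Ek_\xi k_{\xi'}\,\Norm{\rho(u)}_2^2\,\ud\eta .
\]

\medskip\noindent\emph{Step 4: continuity.}
Fix $\xi$. Since $|\rho(u)-\rho(J_0)|\le\Lip|I|$, \eqref{E:Apriori} shows that
$\Norm{\rho(u)}_p^2\le C(f+Tf)$ for $s\le t+1$. By \eqref{E:BDG},
\[
\limsup_{\xi'\to\xi}\Norm{I(\xi')-I(\xi)}_p^2\le Cz_p^2\,\big[D(f)+D(Tf)\big].
\]
By Lemma \ref{L:Cont}, this vanishes under (W), and it vanishes under (H) if $V$
is continuous at $\xi$.

Conversely, assume (H) and let $I$ be $L^p(\Omega)$-continuous at $\xi$. Put
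$h=\Norm{\rho(u)}_2^2$. By the isometry, $D(h)=0$ and $Th=\Norm{I}_2^2$, so
$h\in\calC$ by \eqref{E:Apriori}. Since $f\le2h+2\Lip^2\,Th$, Lemma
\ref{L:Cont}(c) gives $D(f)=0$. Thus $V$ is continuous at $\xi$. \qed

\subsection{Application to kernels of heat type}

For the heat kernel, the criterion in part (2) always holds at positive times.
Only local boundedness is needed.

\begin{proposition}\label{P:Heat}
Assume \textnormal{(G)} and \textnormal{(H)}, and let $G$ be locally bounded on
$E^*$. Then $V$ is continuous on $E^*$. Hence $I$ is $L^p(\Omega)$-continuous on
$E^*$ for all $p\ge2$.
\end{proposition}

\begin{proof}
Fix $\xi\in E^*$ and let $Q=Q_{t/2}$. By (H3), we may take $g=f$ in
\eqref{E:Layer}, so it suffices to show that $D(f1_Q)=0$. This is trivial if
$G=0$ a.e. Otherwise, choose a compact set $A\subset E^*$ with $\int_AG^2>0$. By
Tonelli's theorem,
\[
\int_AG^2\cdot\int_Q\theta^2f\le\int_{A+Q}V<\infty .
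\]
So $\theta^2f$ is integrable on $Q$. Since $G(\xi'-\eta)$ is bounded for
$\eta\in Q$ and $\xi'$ near $\xi$, dominated convergence applies.
\end{proof}

This is the continuity used in \cite[Section 2.3]{CD} for the heat equation with
distribution-valued initial data. It need not extend to $t=0$.

\begin{example}\label{Ex:Delta}
Take the parabolic Anderson model started from a Dirac mass: $d=1$,
$\theta\equiv1$, $\rho(r)=r$, and
$J_0(t,x)=G(t,x)=(2\pi t)^{-1/2}\exp(-x^2/(2t))$. Conditions (G) and (H) hold
\cite[Section 2.3]{CD}. Since $G^2(t,x)=(4\pi t)^{-1/2}G(t/2,x)$, the semigroup
property gives $V(t,x)=\frac14G(t/2,x)$. So
$\Norm{I(t,0)}_2^2\ge V(t,0)\to\infty$ as $t\downarrow0$, whereas $I(0,0)=0$.
\end{example}

\section{Application to the stochastic wave equation}\label{S:Wave}

Let $d=1$, $\theta\equiv1$, $\kappa>0$, and
$G(t,x)=\frac12\,1_{\{|x|\le\kappa t\}}$ for $t>0$. We keep the normalization of
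\cite{CD,CDwave}; as noted in \cite{CGS}, the fundamental solution itself is
$G/\kappa$. For a Borel function $g\in L^2_{loc}(\R)$ and a locally finite signed
Borel measure $\mu$, let
\[
J_0(t,x)=\tfrac12\big(g(x+\kappa t)+g(x-\kappa t)\big)
+\tfrac12\,\mu\big([x-\kappa t,x+\kappa t]\big).
\]
Write $\star$ for space-time convolution and
$I_0(r)=\sum_{n\ge0}(r^2/4)^n/(n!)^2$ for the modified Bessel function, and set
\[
\calK_\lambda(t,x)=\lambda^2G^2(t,x)\,
I_0\Big(\sqrt{\lambda^2(\kappa^2t^2-x^2)/(2\kappa)}\Big),\qquad
\calH_\lambda(t)=\cosh\big(\lambda\sqrt{\kappa/2}\;t\big)-1 .
\]
We recover \cite[Theorem 3.1]{CD}.

\begin{corollary}
Conditions \textnormal{(G)} and \textnormal{(W)} hold, so Theorem \ref{T:Main}
applies and $I$ is $L^p(\Omega)$-continuous on $E$. The quantities in its bounds
are $K_\lambda h=h\star\calK_\lambda$, $K_\lambda1=\calH_\lambda$, and
\[
\Gamma_{\lambda,\varsigma}\big((t,x),(t,x')\big)=J_0(t,x)J_0(t,x')
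+\frac{\kappa\lambda^2\varsigma^2}{4}\,\tau^2
+\frac{\lambda^2}{2}\,(F_{\lambda,\varsigma}\star G)(\tau,\bar x),
\]
where $\tau=\big(t-|x-x'|/(2\kappa)\big)_+$ and $\bar x=(x+x')/2$.
\end{corollary}

\begin{proof}
The function $2k_\xi$ is the indicator of the backward cone with apex $\xi$.
Condition (G1) is clear. Condition (G2) holds because $J_0^2$ is integrable on
bounded subsets of $E$. If $|t'-t|\le1/2$ and $|x'-x|\le\kappa/2$, then the cone
of $\xi'$ lies in that of $\xi+e$, which gives (W).

In the coordinates $\alpha=\kappa t-x$ and $\beta=\kappa t+x$, we have
$\ud t\,\ud x=\ud\alpha\,\ud\beta/(2\kappa)$, and $4G^2$ is the indicator of the
positive quadrant. Convolving in each coordinate, we obtain
\[
(G^2)^{\star(n+1)}=\frac{G^2}{(n!)^2}\Big(\frac{\alpha\beta}{8\kappa}\Big)^n .
\]
This gives (G3) with $B_n(t;\lambda)=(\lambda^2\kappa t^2/8)^n/(n!)^2$, and
summing over $n$ gives $\calK_\lambda$. If $h$ depends only on time, then
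$Th(t)=\frac\kappa2\int_0^t(t-s)h(s)\,\ud s$. So
$T^n1=(\kappa/2)^nt^{2n}/(2n)!$, which gives $\calH_\lambda$. Finally, the cones
of $(t,x)$ and $(t,x')$ intersect in that of $(\tau,\bar x)$, up to a null set.
Thus $k_{(t,x)}k_{(t,x')}=\frac12k_{(\tau,\bar x)}$ a.e., which gives the formula
for $\Gamma_{\lambda,\varsigma}$.
\end{proof}

\appendix
\section{A discontinuity at a positive time}\label{S:Counter}

This appendix is not used in the proof of Theorem \ref{T:Main}. It shows that
the criterion in part (2) can fail even on $E^*$. Let $d=1$, $\rho(r)=r$ and
$\theta(t,x)=1_{\{|x|\le1/2\}}$. With $A_n=[2^{-n},2^{-n}+16^{-n}]$, define
$G,J_0\ge0$ by
\[
G^2(t,x)=1+|t-1|^{-1/4}\,1_{\{|x|\le1,\ t\ne1\}}\quad(t>0),\qquad
J_0^2(t,x)=\sum_{n\ge1}8^n\,1_{A_n}(t).
\]

\begin{proposition}
These functions satisfy \textnormal{(G)} and \textnormal{(H)}, also in the form
stated in \cite{CD}, but $I$ is not $L^2(\Omega)$-continuous at $(1,0)$.
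\end{proposition}

\begin{proof}
Conditions (G1) and (H3) are clear. Condition (H2) holds by the continuity of
translations, since $G\in L^2_{loc}(\R^2)$ and $\theta$ vanishes for $|x|>1/2$.
If $s<t'\le t+1/2$, $|x'-x|\le1$ and $|y|\ge|x|+3$, then
$G(\xi'-\eta)=G(\xi+e-\eta)=1$. This is (H1), with the constant and the
neighborhood required in \cite{CD}.

Let $q(t)=1+|t-1|^{-1/4}$ and $c(t)=\int_0^tq^2<\infty$. For $s<t$, we have
$\ell_0(\xi,\eta)\ge1$ and $\ell_n(\xi,\eta)\le q^{*(n+1)}(t-s)$, where $*$ is
convolution on $\R_+$. The Cauchy--Schwarz inequality and induction give
\[
q^{*(n+1)}(r)^2\le c(t)^{n+1}\,\frac{r^{n-1}}{(n-1)!},\qquad 0<r\le t,\quad n\ge1 .
\]
So (G3) holds with $B_0=1$ and
$B_n(t;\lambda)=\lambda^{2n}\big(c(t)^{n+1}t^{n-1}/(n-1)!\big)^{1/2}$. These
satisfy $\sum_n\sqrt{B_n}<\infty$, as required in \cite{CD}.

Let $U_n(r)=8^n\int_{A_n}|r-s|^{-1/4}\,\ud s$ and $U=\sum_{n\ge1}U_n$. Each $U_n$
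is continuous, $U_n\le2$, and $U_n(2^{-n})=4/3$. Outside the interval
$]\frac342^{-n},\frac322^{-n}[$, the distance to $A_n$ is at least $2^{-n-2}$, so
there $U_n\le2^{-n}2^{(n+2)/4}$. These intervals are disjoint, and hence $U$ is
bounded. Now $T1(t,x)\le\int_0^tq$, and
\[
V(t,x)=T(J_0^2)(t,x)\le1+U(t-1),\qquad\text{with equality if $x=0$ and $t\ge1$.}
\]
This proves (G2). For every $m$,
\[
\liminf_{n\to\infty}U(2^{-n})\ge\frac43+\sum_{i\le m}U_i(0).
\]
Therefore $\liminf_nV(1+2^{-n},0)\ge V(1,0)+4/3$, and Theorem \ref{T:Main}(2)
gives the conclusion.
\end{proof}

\end{document}
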